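\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\var}{\mathop{\rm Var}\nolimits}
\newcommand{\arcosh}{\mathop{\rm arcosh}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{I}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}
\begin{frontmatter}
\title{Variance bounds for entangling rates, and the sharp form of small incremental entangling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Van Acoleyen, Mari\"en and Verstraete (Phys.\ Rev.\ Lett.\ \textbf{111} (2013) 170501) proved Kitaev's conjecture that a Hamiltonian $H$ coupling a $d$-level system to another system creates entanglement at a rate $O(\log d)\|H\|$, whatever ancillas are present. Stottmeister (arXiv:2609.39814) recently lowered the bound to $(2\log d+1)\|H\|$. We find the optimal bound up to an error that tends to zero. It is
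$$
\bigl(2\log d+c_*+\Theta(1/\log d)\bigr)\|H\|,\qquad c_*=0.1792\ldots,
$$
where $c_*$ is the maximum of an elementary function. The upper bound remains true with the standard deviation of $H$ in place of its norm.

A bound with the same leading term follows from Audenaert's passage from a commutator to a variance and then to a radius (Lin.\ Alg.\ Appl.\ \textbf{432} (2010) 1126--1143), used here with an operator as centre. We also construct a Hamiltonian of norm at most 1 that can create entanglement at a rate of order $\log d$, but cannot destroy it faster than $O(\log\log d)$.
\end{abstract}
\end{frontmatter}

\section{Variance bounds under exponential moment conditions\label{sec:scalar}}

A real random variable $X$ with values in $[-a,a]$ satisfies $\var(X)\le a^2$, and equality requires $X=\pm a$ with equal probabilities \cite{ms}. The variables that we will meet are not confined to a fixed interval. Their exponential moments are bounded instead, and this is almost as good.

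\begin{lemma}\label{lem:cosh}
If $\E\,e^{X}\le d$ and $\E\,e^{-X}\le d$, then
$$
\var(X)\le \E X^2\le(\arcosh d)^2\le(\log 2d)^2 .
$$
\end{lemma}
\textit{Proof.} The power series of $y\mapsto\cosh\sqrt y$ has positive coefficients, so this function is increasing and convex for $y\ge0$. Jensen's inequality gives $\cosh\sqrt{\E X^2}\le\E\cosh X\le d$. \qed

The extremal variable is again a fair coin, with values $\pm\arcosh d$.

Audenaert \cite{aud} showed how variance bounds turn into commutator bounds. He estimated the Frobenius norm of $[X,Y]$, through the Cauchy-Schwarz inequality, by a variance of $Y$. He then identified the largest such variance with the squared radius of $Y$, that is, its squared distance to the scalar matrices. For a preliminary bound, we carry this plan over to the commutator that governs the growth of entanglement. There the scalars can be replaced by a whole algebra of matrices, and a good choice of centre in that algebra removes all dependence on the ancillas.

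Section \ref{sec:rates} states the problem and our answer. Section \ref{sec:radius} introduces the radius and, with Lemma \ref{lem:cosh}, gets within an additive constant of the answer. To find the constant we need a finer variance bound (section \ref{sec:ratio}). The upper bound is then proven in section \ref{sec:upper} and the lower bound in section \ref{sec:lower}. Section \ref{sec:dis} applies the same tools to the destruction of entanglement.

\section{Notations\label{sec:notations}}

All spaces are finite-dimensional, and inner products are antilinear in the first argument. We write $\|X\|$ for the operator norm, $\|X\|_p$ for the Schatten norms, and $X_-\ge0$ for the negative part of a Hermitian $X$. Tensor factors $\id$ are left out.

Logarithms are natural. The logarithm of a positive semidefinite matrix is taken on its support and is zero on its kernel. For density matrices,
$$
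S(\rho)=-\trace\rho\log\rho,\qquad D(\rho\|\sigma)=\trace\rho(\log\rho-\log\sigma).
$$
The binary entropy is $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$.

The \emph{marginals} of a vector $\psi\in A\otimes B\otimes E$ are the partial traces of $\psi\psi^*$, denoted $\rho_A$, $\rho_{BE}$, and so on. By the Schmidt decomposition, $\rho_A\psi=\rho_{BE}\psi$ and $S(\rho_A)=S(\rho_{BE})$. The variance of a Hermitian $H$ in a unit vector $\psi$ is
$$
\var(H)=\|H\psi\|^2-\langle\psi,H\psi\rangle^2\le\|H\|^2 .
$$

Throughout, $\dim B=d\ge2$. We fix unitaries $W_0=\id,W_1,\ldots,W_{d^2-1}$ on $B$ that are orthogonal for the trace inner product. If $\beta_0\in B\otimes\C^d$ is a maximally entangled unit vector, the vectors $\beta_\alpha=W_\alpha\beta_0$ are orthonormal. For any density matrix on $B\otimes E$ we have $\sum_\alpha W_\alpha\rho_{BE}W_\alpha^*=d\,\rho_E$, and hence
\begin{equation}\label{eq:dom}
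\rho_{BE}\le d\,\rho_E .
\end{equation}

Finally, we put
\begin{equation}\label{eq:cstar}
c(\theta)=\theta\log(1+1/\theta)-\log(1+\theta),\qquad c_*=\max_{\theta>0}c(\theta).
\end{equation}
The maximum is attained at the root $\theta_*=0.2550\ldots$ of $\log(1+1/\theta)=2/(1+\theta)$, and $c_*=0.1792\ldots$.

\section{Entangling rates\label{sec:rates}}

Let one party hold $A$, and let the other hold $B$ and an ancilla $E$. Their joint state $\psi$ evolves as $e^{-itH}\psi$, with $H$ a Hermitian matrix on $A\otimes B$. The dimension of $A$ is arbitrary, so any ancilla of the first party can be counted as part of $A$. The \emph{entangling rate} is the derivative of $S(\rho_A)$ at $t=0$. It is given by a commutator \cite{bravyi}:
\begin{equation}\label{eq:rate}
\Gamma(\psi,H)=i\langle\psi,[\log\rho_A,H]\psi\rangle=2\re\langle iH\psi,(\log\rho_A)\psi\rangle .
\end{equation}

\begin{problem}\label{prob}
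Find the best constant in $\Gamma(\psi,H)\le\gamma(d)\|H\|$, valid for all $A$, $E$, $\psi$ and $H$ with $\dim B=d$.
\end{problem}

Entangling rates were introduced by D\"ur, Vidal, Cirac, Linden and Popescu \cite{dur}. Bennett, Harrow, Leung and Smolin \cite{bhls} gave an ancilla-independent bound that is polynomial in $d$. Bravyi \cite{bravyi} solved the problem without ancillas and recorded Kitaev's conjecture that $\gamma(d)=O(\log d)$, known as \emph{small incremental entangling}. He also reduced it to a conjecture on the mixing rate of an ensemble of two states.

Subsequent bounds followed that reduction. Lieb and Vershynina \cite{lv} reached $O(d)$. Van Acoleyen, Mari\"en and Verstraete \cite{amv} proved Kitaev's conjecture, and used it to show that area laws are stable within gapped phases. The constant was lowered by Audenaert \cite{skew}; see also \cite{maav}. The best published bound is due to Stottmeister \cite{stott}, who proved the mixing conjecture with the constant 1 and deduced
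\begin{equation}\label{eq:stott}
\gamma(d)\le2\log d+1 .
\end{equation}

Two examples give lower bounds.
\begin{enumerate}
\item Without ancillas, Bravyi's optimum is
$$
\max_{0<\lambda<1}2\sqrt{\lambda(1-\lambda)}\,\log\frac{\lambda(d-1)}{1-\lambda}=\log d+O(1/\log d).
$$
\item With $E=\C^d$ one can imitate dense coding. Let $H$ rotate $e_0\otimes\beta_0$ into $(d^2-1)^{-1/2}\sum_{\alpha\ne0}e_\alpha\otimes\beta_\alpha$, and let $\psi$ be a superposition of these two vectors. This replaces $d$ by $d^2$ in the first example and gives $2\log d+O(1/\log d)$. It is the case $m=1$ of the construction in section \ref{sec:lower}.
\end{enumerate}
For large $d$, then, $\gamma(d)-2\log d$ lies essentially between 0 and 1. The second example is the natural candidate for the optimum, but neither end of the interval is correct.

\begin{theorem}\label{th:main}
For all $d\ge2$, and all $\psi$ and $H$,
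\begin{equation}\label{eq:upper}
|\Gamma(\psi,H)|\le\Bigl(2\log d+c_*+\frac8{\log d}\Bigr)\sqrt{\var(H)} .
\end{equation}
For all sufficiently large $d$,
\begin{equation}\label{eq:lower}
\gamma(d)\ge2\log d+c_*+\frac1{3\log d}.
\end{equation}
In particular, $\gamma(d)=2\log d+c_*+\Theta(1/\log d)$.
\end{theorem}

This solves Problem \ref{prob} up to a vanishing error, whose order is also determined. We do not find $\gamma(d)$ exactly for any fixed $d$. As a numerical bound on $\gamma(d)$, (\ref{eq:upper}) improves on (\ref{eq:stott}) only from $\log d\approx10$ onwards. For every $d$, however, it depends on $H$ only through $\var(H)$, which can be arbitrarily small compared to $\|H\|^2$.

\section{The entangling rate as a radius\label{sec:radius}}

A Hermitian matrix $Y$ on $E$ commutes with $H$. It can therefore be subtracted from $\log\rho_A$ in (\ref{eq:rate}):
\begin{equation}\label{eq:shift}
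\Gamma(\psi,H)=2\re\langle iH\psi,(\log\rho_A-Y)\psi\rangle .
\end{equation}
Shrinking $E$ if necessary, we assume in this section that $\rho_E$ is invertible.

\begin{definition}
The \emph{radius} of $\psi$ is $r(\psi)=\min_Y\|(\log\rho_A-Y)\psi\|$, where $Y$ ranges over the Hermitian matrices on $E$.
\end{definition}

When $E=\C$, the radius is the standard deviation of $\log\rho_A$, which is the quantity used in \cite{bravyi}. In general we have a counterpart of the variance--radius duality of \cite{aud}.

\begin{theorem}\label{th:radius}
The maximum of $\Gamma(\psi,H)$ over all $H$ with $\var(H)\le1$ equals $2r(\psi)$.
\end{theorem}
\textit{Proof.} Adding a scalar to $H$ does not change $\Gamma$, so we may assume $\|H\psi\|^2=\var(H)$. The Cauchy-Schwarz inequality in (\ref{eq:shift}) then gives $\Gamma\le2r(\psi)$.

Conversely, let $Y$ be optimal and put $\xi=(\log\rho_A-Y)\psi$. Write $\psi$ and $\xi$ as matrices $a$ and $x$, with rows indexed by $A\otimes B$ and columns by $E$. Optimality means that $\re\langle\xi,Y'\psi\rangle=0$ for all Hermitian $Y'$ on $E$, which says that $a^*x$ is skew-Hermitian. As $\rho_E$ is invertible, $a$ has a left inverse $l$. The matrix
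$$
iH=xl-l^*x^*-l^*a^*x\,l
$$
is skew-Hermitian and satisfies $iHa=x$. For this $H$ we get $\Gamma=2r(\psi)^2$ and $\var(H)\le r(\psi)^2$. Rescaling $H$ finishes the proof. \qed

The centre $Y=\log\rho_E$ already proves Kitaev's conjecture, with the correct leading term.

\begin{corollary}\label{cor:short}
$|\Gamma(\psi,H)|\le2\arcosh(d)\sqrt{\var(H)}$.
\end{corollary}
\textit{Proof.} Let $X$ be the outcome of measuring $K=\log\rho_A-\log\rho_E$ in the state $\psi$. Then $r(\psi)^2\le\E X^2$. Using $\rho_A\psi=\rho_{BE}\psi$ and (\ref{eq:dom}), we find
$$
\E\,e^X=\langle\psi,\rho_E^{-1}\rho_A\psi\rangle=\trace[\rho_{BE}\rho_E^{-1}\rho_{BE}]\le d .
$$
Interchanging $A$ and $E$, with inverses taken on supports, gives $\E\,e^{-X}\le d$. Now apply Lemma \ref{lem:cosh} and Theorem \ref{th:radius}. \qed

Here $\var(X)$ is the conditional entropy variance, which Dupuis and Fawzi \cite{df} bounded by a similar use of exponential moments.

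The equality case of Lemma \ref{lem:cosh} suggests how to go further. An extremal $\psi$ should consist of two halves of equal weight, on which $K$ is close to $+\log d$ and $-\log d$, and $iH$ should roughly reverse their relative sign. We will therefore study the vectors $\psi\pm iH\psi$, and compare $\log\rho_A$ with the logarithm of their average marginal.

\section{Variance of a difference of logarithms\label{sec:ratio}}

In this section $\psi$ and $\chi$ are vectors in $A\otimes F$, for some space $F$, with $\|\psi\|=1$ and $\|\chi\|\le1$. Their marginals on $A$ are $\rho$ and $\rho'$.

\begin{lemma}\label{lem:holder}
For Hermitian $G$ on $A$ and $0<s<1$,
$$
|\langle\chi,G\psi\rangle|^2\le\trace[\rho'^{\,s}G\rho^{1-s}G].
$$
\end{lemma}
\textit{Proof.} Write $\psi$ and $\chi$ as matrices $a$ and $b$ with $aa^*=\rho$ and $bb^*=\rho'$. By the polar decomposition,
$$
|\langle\chi,G\psi\rangle|=|\trace b^*Ga|\le\|\rho'^{1/2}G\rho^{1/2}\|_1 .
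$$
Now factor
$$
\rho'^{1/2}G\rho^{1/2}=\rho'^{(1-s)/2}\cdot\rho'^{\,s/2}G\rho^{(1-s)/2}\cdot\rho^{s/2},
$$
and use H\"older's inequality with exponents $2/(1-s)$, $2$ and $2/s$. The outer factors contribute at most 1. \qed

\begin{theorem}\label{th:ratio}
Let $\sigma$ be an invertible density matrix on $A$, and suppose that $\rho'\le n\sigma$ with $n\ge1$. Then $G=\log\rho-\log\sigma$ satisfies
\begin{align}
|\langle\chi,G\psi\rangle|^2&\le8\sqrt n\,\bigl(1-\trace\sqrt\rho\sqrt\sigma\bigr),\label{eq:near}\\
|\langle\chi,G\psi\rangle|&\le\sqrt2\,(4+\log n).\label{eq:far}
\end{align}
\end{theorem}
\textit{Proof.} Let $\rho=\sum_ir_iu_iu_i^*$ and $\sigma=\sum_jt_jv_jv_j^*$ be spectral decompositions. Following Nussbaum and Szko{\l}a \cite{ns}, put $p_{ij}=|\langle u_i,v_j\rangle|^2$, which is a doubly stochastic matrix. For $r_i>0$ we have $\langle v_j,Gu_i\rangle=\log(r_i/t_j)\langle v_j,u_i\rangle$. The function $x\mapsto x^s$ is operator monotone, so $\rho'^{\,s}\le n^s\sigma^s$, and Lemma \ref{lem:holder} gives
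\begin{equation}\label{eq:tilt}
|\langle\chi,G\psi\rangle|^2\le n^s\sum_{i:\,r_i>0}\sum_jp_{ij}\,r_i^{1-s}t_j^{s}\log^2(r_i/t_j).
\end{equation}

For (\ref{eq:near}), take $s=1/2$. The geometric mean of $\sqrt r$ and $\sqrt t$ is at most their logarithmic mean, that is,
$$
\sqrt{rt}\,\log^2(r/t)\le4(\sqrt r-\sqrt t)^2 .
$$
It remains to note that $\sum_{i,j}p_{ij}(\sqrt{r_i}-\sqrt{t_j})^2=2-2\trace\sqrt\rho\sqrt\sigma$.

For (\ref{eq:far}), take $s=2/(4+\log n)$, so that $s\le1/2$ and $n^s\le e^2$. For $x\ge0$ we have $x^2e^{-(1-s)x}\le x^2e^{-sx}\le4/(es)^2$. Treating $r\ge t$ and $r<t$ separately, we get
$$
r^{1-s}t^s\log^2(r/t)\le\frac{4(r+t)}{(es)^2}.
$$
The right-hand side of (\ref{eq:tilt}) is thus at most $8/s^2=2(4+\log n)^2$. \qed

\section{The upper bound\label{sec:upper}}

\subsection{Two states and their midpoint}

The constant $c_*$ measures how unequal the relative entropies from two states to their midpoint can be.

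\begin{lemma}\label{lem:mid}
For density matrices $\rho_\pm$ and $\bar\rho=(\rho_++\rho_-)/2$,
$$
D(\rho_-\|\bar\rho)-D(\rho_+\|\bar\rho)\le c_* .
$$
\end{lemma}

We use Frenkel's formula \cite{frenkel}: for positive semidefinite $\rho$ and $\sigma$,
\begin{equation}\label{eq:frenkel}
D(\rho\|\sigma)=\trace(\rho-\sigma)+\int_{\R}\frac{\trace\bigl((1-t)\rho+t\sigma\bigr)_-}{|t|(t-1)^2}\,dt .
\end{equation}
It lets us replace $\rho_\pm$ by two classical distributions, as in the work of Hirche and Tomamichel \cite{ht}.

\textit{Proof.} The function $\varphi(s)=\frac12\|(1-s)\rho_+-s\rho_-\|_1$ is convex on $\R$. It equals $\frac12-s$ for $s\le0$, and $s-\frac12$ for $s\ge1$. Hence $\varphi''/2$ is the law of a random variable $T\in[0,1]$, with
$$
\varphi(s)=\E|T-s|,\qquad \E T=1/2 .
$$
By homogeneity and continuity, it follows that for all real $\alpha$ and $\beta$
$$
\|\alpha\rho_++\beta\rho_-\|_1=\E\,|2\alpha T+2\beta(1-T)| .
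$$
The same identity holds for traces, and therefore for traces of negative parts. Insert it in (\ref{eq:frenkel}), and evaluate the integral over $t$ by the $1\times1$ case of (\ref{eq:frenkel}). This gives
$$
D(\rho_+\|\bar\rho)=\E\bigl[2T\log2T\bigr],\qquad
D(\rho_-\|\bar\rho)=\E\bigl[2(1-T)\log2(1-T)\bigr].
$$
The terms in $\log2$ cancel in the difference, because $\E T=1/2$. For $0<T<1$,
$$
(1-T)\log(1-T)-T\log T=(1-T)\,c\Bigl(\frac T{1-T}\Bigr)\le(1-T)\,c_* ,
$$
and the outer inequality also holds at $T=0$ and $T=1$. The difference is therefore at most $2c_*\E(1-T)=c_*$. \qed

\subsection{Entropy differences at a fixed marginal}

The next ingredient is due to Berta, Lami and Tomamichel \cite{blt} and to Audenaert, Bergh, Datta, Jabbour, Capel and Gondolf \cite{abd}. They prove that density matrices $\omega_\pm$ on $B\otimes E$ with equal marginals on $E$, and with $\frac12\|\omega_+-\omega_-\|_1=\epsilon\le1-d^{-2}$, satisfy
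$$
|S(\omega_+)-S(\omega_-)|\le\epsilon\log(d^2-1)+h(\epsilon).
$$
We need a weaker form without the restriction on $\epsilon$.

\begin{lemma}\label{lem:cont}
If $\omega_\pm$ have equal marginals on $E$ and $\frac12\|\omega_+-\omega_-\|_1=1-\eta$, then
$$
|S(\omega_+)-S(\omega_-)|\le2(1-\eta)\log d+h(\eta).
$$
\end{lemma}
\textit{Proof.} For $\eta\ge d^{-2}$ this follows from the bound just quoted. For $\eta<d^{-2}$ we have $h(\eta)\ge2\eta\log d$, so the right-hand side is at least $2\log d$. By subadditivity and the Araki-Lieb inequality, both entropies are within $\log d$ of the entropy of the common marginal. \qed

\subsection{Proof of inequality (\ref{eq:upper})}

If $\var(H)=0$ then $\Gamma=0$. Otherwise we shift and scale $H$ so that $\langle\psi,H\psi\rangle=0$ and $\var(H)=1$. Since $H$ may be replaced by $-H$, it suffices to bound $\Gamma$ from above. Put
$$
\chi=iH\psi,\qquad\psi_\pm=(\psi\pm\chi)/\sqrt2 .
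$$
These are unit vectors, and
\begin{equation}\label{eq:pm}
\psi_+\psi_+^*-\psi_-\psi_-^*=\chi\psi^*+\psi\chi^*=i[H,\psi\psi^*].
\end{equation}
The partial trace of the right-hand side over $A\otimes B$ vanishes. Thus $\psi_+$ and $\psi_-$ have the same marginal on $E$.

Let $\rho$, $\rho'$ and $\rho_\pm$ be the marginals of $\psi$, $\chi$ and $\psi_\pm$ on $A$, and set
$$
\bar\rho=(\rho_++\rho_-)/2=(\rho+\rho')/2 .
$$
All four vectors lie in the support of $\bar\rho$, so we may restrict $A$ to that support. Let $\omega_\pm$ be the marginals of $\psi_\pm$ on $B\otimes E$, and define $\eta\in[0,1]$ by $\frac12\|\omega_+-\omega_-\|_1=1-\eta$.

With $G=\log\rho-\log\bar\rho$, equations (\ref{eq:rate}) and (\ref{eq:pm}) give
\begin{equation}\label{eq:split}
\Gamma=\trace[(\rho_+-\rho_-)\log\bar\rho]+2\re\langle\chi,G\psi\rangle .
\end{equation}
Because $S(\rho_\pm)=S(\omega_\pm)$, the first term equals
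$$
S(\omega_-)-S(\omega_+)+D(\rho_-\|\bar\rho)-D(\rho_+\|\bar\rho).
$$
By Lemmas \ref{lem:mid} and \ref{lem:cont}, it is at most $2(1-\eta)\log d+h(\eta)+c_*$.

We now show that the second term is small when $\eta$ is small. Choose a Hermitian unitary $U$ on $B\otimes E$ with $\trace U(\omega_+-\omega_-)=\|\omega_+-\omega_-\|_1$. By (\ref{eq:pm}),
$$
\re\langle\chi,U\psi\rangle=1-\eta .
$$
The vector $U\psi$ has the marginal $\rho$ on $A$. Lemma \ref{lem:holder}, applied to $\chi$ and $U\psi$ with the identity matrix and $s=1/2$, therefore yields $\trace\sqrt\rho\sqrt{\rho'}\ge(1-\eta)^2$. Operator concavity of the square root then gives
$$
1-\trace\sqrt\rho\sqrt{\bar\rho}\le\tfrac12\bigl(1-\trace\sqrt\rho\sqrt{\rho'}\bigr)\le\eta .
$$
Since $\rho'\le2\bar\rho$, we can use (\ref{eq:near}) with $\sigma=\bar\rho$ and $n=2$. The second term of (\ref{eq:split}) is thus at most $2^{11/4}\sqrt\eta$.

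Finally, $h(\eta)\le\eta\log(e/\eta)\le2e^{-1/2}\sqrt\eta$, and $2^{11/4}+2e^{-1/2}<8$. Hence
$$
\Gamma\le2\log d+c_*+8\sqrt\eta-2\eta\log d\le2\log d+c_*+\frac8{\log d}.
$$
\qed

\section{The lower bound\label{sec:lower}}

In the second example of section \ref{sec:rates}, the marginals $\rho_+$ and $\rho_-$ have orthogonal supports, and the difference in Lemma \ref{lem:mid} is zero. To gain $c_*$ we must make them overlap, with comparable eigenvalues, although their entropies differ by nearly $2\log d$. This is possible if the ancilla carries Schmidt coefficients on many scales, as in the embezzling states of van Dam and Hayden \cite{vdh}.

\subsection{The two halves}

Fix an integer $m\ge1$, and put
$$
N=d^2-1,\qquad q=\lceil N/\theta_*\rceil,\qquad\theta=N/q=\theta_*+O(d^{-2}).
$$
Consider words over the alphabet $\{1,\ldots,q\}$. We call the letters $1,\ldots,N$ \emph{marked}.

Let $A$ have an orthonormal basis $e_w$ indexed by the words of length $|w|\le m$, including the empty word. Let $E=\C^d\otimes E'$, where $E'$ has an orthonormal basis $f_w$ indexed by the words with $|w|<m$. The density matrix $\tau$ on $E'$ is diagonal, with entries $\tau_w=1/(mq^{|w|})$, so each length carries the weight $1/m$. Define the unit vectors
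\begin{align*}
\psi_+&=\sum_{|w|<m}\sqrt{\tau_w}\;e_w\otimes\beta_0\otimes f_w,\\
\psi_-&=\sum_{|w|<m}\sum_{\alpha=1}^N\sqrt{\tau_w/N}\;e_{w\alpha}\otimes\beta_\alpha\otimes f_w .
\end{align*}

\subsection{The Hamiltonian}

Let $V$ be the partial isometry on $A\otimes B$ given by
$$
V(e_w\otimes v)=N^{-1/2}\sum_{\alpha=1}^Ne_{w\alpha}\otimes W_\alpha v\qquad(|w|<m),
$$
and by zero on the words of length $m$. Then $V\psi_+=\psi_-$ and $V^*\psi_-=\psi_+$.

The initial and final spaces of $V$ overlap, but $\psi_+$ has little weight in the final space. Indeed, the terms of $\psi_+$ whose words end in a marked letter have total weight at most $\theta$. The matrix $V^*$ maps them to mutually orthogonal vectors, shrinking each by $N^{-1/2}$, and it annihilates the other terms. With the projection $R=VV^*$, we therefore have
\begin{equation}\label{eq:leak}
\|R\psi_+\|^2=\|V^*\psi_+\|^2\le\theta/N=1/q .
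\end{equation}

Put $V_0=V(\id-R)$ and $H=i(V_0-V_0^*)$. The matrix $V_0$ is a contraction with $V_0^2=0$, so $\|H\|\le1$. Since $R\psi_-=\psi_-$,
\begin{align}
iH\psi_-&=\psi_+-R\psi_+,\label{eq:act1}\\
iH\psi_+&=-\psi_-+VR\psi_++(\id-R)V^*\psi_+ .\label{eq:act2}
\end{align}

\subsection{Proof of inequality (\ref{eq:lower})}

For $0\le y\le1$, choose $a,b>0$ with $a^2+b^2=1$ and $a/b=e^y$. Then $2ab=1/\cosh y$. Take $\psi=a\psi_++b\psi_-$. By (\ref{eq:leak})--(\ref{eq:act2}),
$$
iH\psi=b\psi_+-a\psi_-+\xi,\qquad\|\xi\|\le3/\sqrt q .
$$
The vectors $\beta_\alpha\otimes f_w$ are orthonormal, so $\rho_A$ is diagonal in the basis $e_w$. By (\ref{eq:shift}), we may compute the rate with
$$
K=\log\rho_A-\log(b^2\tau).
$$
The terms of $\psi_+$ and $\psi_-$ are mutually orthogonal eigenvectors of $K$. Using $\tau_w/N=\tau_{w\alpha}/\theta$, we find these eigenvalues:
\begin{itemize}
\item On the term $w$ of $\psi_+$, the eigenvalue is $2y+\log(1+e^{-2y}/\theta)$ if $w$ ends in a marked letter. These terms have total weight $\theta(1-1/m)$. On the other terms it is $2y$.
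\item On the term $(w,\alpha)$ of $\psi_-$, the eigenvalue is $-\log N+\log(1+\theta e^{2y})$ if $|w|<m-1$. These terms have total weight $1-1/m$. On the other terms it is $-\log N$.
\end{itemize}
In particular, $\|K\psi\|=O(\log d)$, uniformly in $m$ and $y$. Consequently
\begin{align*}
\Gamma(\psi,H)&=2ab\bigl(\langle\psi_+,K\psi_+\rangle-\langle\psi_-,K\psi_-\rangle\bigr)+2\re\langle\xi,K\psi\rangle\\
&=\frac{\log N+2y+(1-1/m)\,g(y)}{\cosh y}+O\Bigl(\frac{\log d}d\Bigr),
\end{align*}
where
$$
g(y)=\theta\log(1+e^{-2y}/\theta)-\log(1+\theta e^{2y}).
$$
Now let $m\to\infty$. We have $g(0)=c(\theta)$ and $g'(0)=-4\theta/(1+\theta)$. With $\nu=(1-\theta_*)/(1+\theta_*)$, this means that
$$
2y+g(y)=c_*+2\nu y+O(y^2+d^{-2}).
$$
Choosing $y=\nu/\log d$ and expanding $\cosh y$, we obtain
$$
\gamma(d)\ge2\log d+c_*+\frac{\nu^2}{\log d}-O\Bigl(\frac1{\log^2d}\Bigr).
$$
As $\nu^2=0.352\ldots>1/3$, this proves (\ref{eq:lower}) and completes the proof of Theorem \ref{th:main}. \qed

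\textbf{Remark.} The construction lets $H$ act on a space $A$ much larger than $B$, as Problem \ref{prob} permits. We do not know the additive constant when $H$ is required to act on $\C^d\otimes\C^d$.

\section{Application to disentangling rates\label{sec:dis}}

We now fix $H$ on $A\otimes B$ and allow arbitrary ancillas $A'$ and $E$ on the two sides, so that $\rho_A$ in (\ref{eq:rate}) becomes $\rho_{AA'}$. The largest entangling and disentangling rates of $H$ are
$$
\Gamma^\uparrow(H)=\sup_\psi\Gamma(\psi,H),\qquad\Gamma^\downarrow(H)=\sup_\psi\bigl(-\Gamma(\psi,H)\bigr).
$$
They coincide when $H$ is real, since complex conjugation of $\psi$ then reverses the sign of $\Gamma$. For unitary gates, Linden, Smolin and Winter \cite{lsw} and Harrow and Shor \cite{hs} showed that the two corresponding capacities can be far apart. We know of no earlier separation for Hamiltonians. Theorem \ref{th:ratio} gives an exponential one.

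\begin{theorem}\label{th:dis}
Let $n\ge2$ and $d=2^n-1$. There is a Hermitian $H$ on $\C^d\otimes\C^d$ with $\|H\|\le1$ such that
$$
\Gamma^\uparrow(H)\ge\frac{\log2}\pi\,(n-1),\qquad\Gamma^\downarrow(H)\le3\log n+12 .
$$
\end{theorem}
\textit{Proof.} Write both $A$ and $B$ as $\bigoplus_{j=0}^{n-1}\C^{2^j}$. Let $\Phi_j\in A\otimes B$ be a maximally entangled unit vector on the $j$-th summands, and put
$$
H=\frac i\pi\sum_{j\ne k}\frac{\Phi_j\Phi_k^*}{j-k}.
$$
Hilbert's inequality says that the matrix with off-diagonal entries $1/(j-k)$ and zero diagonal has norm at most $\pi$. Hence $\|H\|\le1$.

Let $J$ be the matrix on $A$ that equals $j$ on the $j$-th summand. With $u=n^{-1/2}\sum_j\Phi_j$ and the projection $P=\sum_j\Phi_j\Phi_j^*$,
$$
-i[J,H]=(n\,uu^*-P)/\pi .
$$
Take any $\psi$, with marginals $\rho$ on $A\otimes A'$ and $\tau$ on $A'$. We may assume that $\tau$ is invertible. Then $\sigma=n^{-1}2^{-J}\otimes\tau$ is an invertible density matrix. Put $\chi=iH\psi$ and $G=\log\rho-\log\sigma$. Since $\log\tau$ commutes with $H$, (\ref{eq:rate}) becomes
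\begin{equation}\label{eq:disrate}
\Gamma(\psi,H)=\frac{\log2}\pi\,\langle\psi,(n\,uu^*-P)\psi\rangle+2\re\langle\chi,G\psi\rangle .
\end{equation}
For $\psi=u$, without ancillas, we have $G=0$. This gives the bound on $\Gamma^\uparrow$.

In general the first term of (\ref{eq:disrate}) is at least $-(\log2)/\pi$. For the second, write $\chi=\sum_j\Phi_j\otimes\phi_j$ with $\phi_j\in A'\otimes E$, and let $\tau_j$ be the marginal of $\phi_j$ on $A'$. The sum $\sum_j\tau_j$ is the marginal of $\chi$ on $A'$, and it is at most $\tau$ because $H^2\le\id$. The $\Phi_j$ have orthogonal supports in $B$, so the marginal of $\chi$ on $A\otimes A'$ is
$$
\rho'=\bigoplus_j2^{-j}\id\otimes\tau_j\le n\sigma .
$$
By (\ref{eq:far}), we conclude that
$$
-\Gamma(\psi,H)\le\frac{\log2}\pi+2\sqrt2\,(4+\log n)\le3\log n+12 .
$$
\qed

\end{document}
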